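\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sM}{\mathsf M}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title[$L^1$-cutoff for averaging on sparse random graphs]{$L^1$-cutoff for the averaging process\\ on sparse random graphs}
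\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the averaging process on the giant component of the supercritical Erd\H os--R\'enyi graph, started from a unit mass at a typical vertex, has an $L^1$-cutoff at an entropic time, with a window of order $\sqrt{\log n}$ and a Gaussian profile. For every value of the mean degree, the cutoff time exceeds that of the random walk by a constant factor. The same holds for random graphs with prescribed degrees, if these are at least three and have an exponential tail. Both results follow from a theorem on deterministic graphs, which does not require regularity, bounded degrees or a uniform spectral gap. Its main hypothesis is that small sets of vertices span barely more edges than a tree.
\end{abstract}

\maketitle

\section{Introduction, model, and main result}

Many large Markov chains stay far from equilibrium for a long time and then reach it within a much shorter time. This is the \emph{cutoff phenomenon} \cite{AD}. Random walks on sparse random graphs are among its best understood instances. Lubetzky and Sly \cite{LS} proved cutoff on random regular graphs, and Berestycki, Lubetzky, Peres and Sly \cite{BLPS} proved it, from a typical vertex, on the giant component of the Erd\H os--R\'enyi graph. The second result needed new ideas, because the degrees are unbounded, the spectral gap vanishes, and the cutoff time is no longer determined by graph distances. In this paper we pass from regular to general sparse random graphs for the \emph{averaging process} \cite{AL}.

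Let $G=(V,E)$ be a finite connected simple graph whose edges carry independent Poisson clocks of rate one. The state of the process is a probability vector on $V$. When an edge rings, the entries at its two endpoints are both replaced by their arithmetic mean. We write $\eta^x_t$ for the state at time $t$ when all the mass starts at $x$. It converges to the uniform distribution $\pi$, and we measure the convergence by
\[
\Big\|\frac{\eta_t^x}{\pi}-1\Big\|_{L^1(\pi)}=\sum_{y\in V}|\eta^x_t(y)-\pi(y)|\ ,
\]
which is non-increasing in $t$. The mean of $\eta^x_t$ is $P_t(x,\cdot)$, where $P_t$ is the transition matrix of the \emph{random walk} that crosses each incident edge at rate $1/2$. By convexity, the averaging process cannot mix faster than this walk.

The process has an $L^1$-cutoff on the complete graph \cite{CDSZ}, and on hypercubes and complete bipartite graphs \cite{CQS23}. It has none on finite-dimensional geometries \cite{QS}; general bounds are given in \cite{MSW}. On random $d$-regular graphs, Caputo, Quattropani and Sau \cite{CQS} proved an $L^2$-cutoff, whose time agrees with that of the walk exactly when $d\le10$. They asked whether there is an $L^1$-cutoff on this and other random graph models, and suggested that a similar transition in the degree might occur. Yao and Zhang \cite{YZ} recently settled the regular case. They proved $L^1$-cutoff with a Gaussian profile, at a time strictly larger than that of the walk for every $d\ge3$. Their proof analyzes the process on the regular tree, transfers the result through the covering map, and uses a uniform spectral gap. To our knowledge, no $L^1$-cutoff was known on a non-regular sparse random graph.

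We answer the question for the two standard non-regular models. The answer comes from a deterministic criterion, whose proof takes place on the finite graph itself.

\subsection{Main result}
Let $G_n$ be one of the following random graphs, and let $\T$ be the corresponding rooted tree.
\begin{itemize}
\item[(a)] $G_n$ is the largest component of the Erd\H os--R\'enyi graph $G(n,\lambda/n)$, with $\lambda>1$ fixed. The tree $\T$ is the Poisson$(\lambda)$ Galton--Watson tree conditioned to be infinite.
\item[(b)] $G_n$ is a uniform simple graph with prescribed degrees $d_1,\dots,d_n\ge3$. We assume that, for a fixed $\delta\in(0,1)$, we have $\sum_i e^{\delta d_i}\le n/\delta$, and that the empirical law of the degrees is within $n^{-\delta}$ of a fixed law $\mathbf p$ in total variation. The tree $\T$ is the Galton--Watson tree whose root has degree law $\mathbf p$, and whose other vertices have the size-biased degree law.
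\end{itemize}
Run the averaging process $\eta_r$ on $\T$ from the root, sample a vertex $Z_r$ from $\eta_r$, and set
\begin{equation}\label{eq:constants}
h:=\lim_{r\to\infty}\frac{\E[-\log\eta_r(Z_r)]}{r}\ ,\qquad \sigma^2:=\lim_{r\to\infty}\frac{\Var(\log\eta_r(Z_r))}{r}\ .
\end{equation}
Here the mean and the variance include the randomness of $\T$, and $r$ runs through the powers of two. Define $\bar h$ like $h$, with the law of the random walk on $\T$ in place of $\eta_r$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[$L^1$-cutoff]\label{th:random}
In both models the above limits exist and are finite, and
\[
0<h<\bar h\ ,\qquad \sigma>0\ .
\]
Let $o$ be a uniform vertex of $G_n$, and let
\begin{equation}\label{eq:Ta}
T(a):=\frac{\log n}{h}+\frac{a\,\sigma}{h^{3/2}}\sqrt{\log n}\ ,\qquad a\in\mathbb R\ .
\end{equation}
Then, in probability with respect to the graph, the vertex $o$ and the clocks,
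\begin{equation}\label{eq:profile}
\Big\|\frac{\eta^o_{T(a)}}{\pi}-1\Big\|_{L^1(\pi)}\longrightarrow 2\,\Phi(-a)\ .
\end{equation}
The random walk started from $o$ has cutoff at the strictly smaller time $(\log n)/\bar h$.
\end{theorem}

Only three properties of the graph are needed. Write $e(A)$ for the number of edges with both endpoints in $A\subset V$.

\begin{definition}\label{def:adm}
Let $\kappa\ge1$. A connected simple graph with $n$ vertices is \emph{$\kappa$-admissible} if:
\begin{itemize}
\item[(A1)] $\frac1n\sum_{x\in V}e^{\deg(x)/\kappa}\le\kappa$;
\item[(A2)] for every nonempty $A\subset V$,
\[
e(A)\le|A|\Big(1+\frac{\kappa}{\log(en/|A|)}\Big)\ ;
\]
\item[(A3)] for every $f:V\to[-1,1]$ and $\tau\ge1$,
\[
\Var_\pi(f)\le\frac{\kappa\tau}{n}\sum_{xy\in E}(f(x)-f(y))^2+\kappa\exp(-\tau^{1/\kappa})\ .
\]
\end{itemize}
\end{definition}

Condition (A2) is what a first moment bound gives in a sparse random graph. Condition (A3) is a weak Poincar\'e inequality in the sense of \cite{RW}. It holds on expanders, and it tolerates rare traps such as long paths.

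For a graph $G$ with $n$ vertices, let $B$ be the largest power of two not exceeding $(\log n)^{0.6}$. Let $o$ be a uniform vertex, sample $Z$ from $\eta^o_B$, and set
\begin{equation}\label{eq:hG}
h_G:=\frac{\E[-\log\eta^o_B(Z)]}{B}\ ,\qquad\sigma_G^2:=\frac{\Var(\log\eta_B^o(Z))}{B}\ .
\end{equation}
Define $\bar h_G$ and $\bar\sigma_G$ in the same way from $P_B(o,\cdot)$.

\begin{theorem}[Deterministic criterion]\label{th:det}
Fix $\kappa$, and consider any sequence of $\kappa$-admissible graphs $G$ with $n\to\infty$ vertices. There are constants $c,C>0$, depending only on $\kappa$, such that for $n$ large
\[
h_G,\ \sigma_G,\ \bar h_G,\ \bar\sigma_G\in[c,C]\ ,\qquad \bar h_G\ge h_G+c\ .
\]
The convergence \eqref{eq:profile} holds in probability, with $h_G,\sigma_G$ in place of $h,\sigma$ in \eqref{eq:Ta}. It also holds for $P_t(o,\cdot)$ in place of $\eta_t^o$, with the constants $\bar h_G,\bar\sigma_G$.
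\end{theorem}

\subsection{Further remarks and open problems}

\subsubsection{Comparison with the random walk}
On all admissible graphs the averaging process is slower than the walk by a constant factor. Thus the $L^2$ transition of \cite{CQS} has no $L^1$ counterpart in this class, not even for Erd\H os--R\'enyi graphs of mean degree close to one. The reason is that a walk conditioned on its endpoints stays close to a geodesic. It therefore behaves like a directed polymer in dimension $1+1$, where disorder is always relevant.

\subsubsection{The method and its sources}
We follow a unit of mass, and study minus the logarithm of the mass at its position. That this \emph{information content} governs $L^1$-mixing is central in \cite{CDSZ,YZ} and, for random walks, in \cite{BLPS,BL,Oz,Sa}. It is subadditive in time. Our main new estimate, Proposition~\ref{prop:defect}, shows that it is additive up to polylogarithmic errors almost until it reaches $\log n$. The proof builds a spanning structure adapted to the current mass profile, along which the unit of mass can be traced backwards. This is in the spirit of Kaimanovich's ray criterion \cite{Ka}. Forests are also used to bound entropy increments by Altschuler \cite{Al}, for the non-backtracking walk on long-range expanders.

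Central limit theorems based on almost additivity appear in \cite{MS}. The inequalities $\sigma>0$ and $h<\bar h$ are obtained, as in \cite{YZ}, by upgrading a sublinear bound at a finite time, and the first one also comes there from perturbing the clock rates. For the second we use a change of measure in a space-time tube, modelled on Lacoin's argument for directed polymers \cite{La}.

\subsubsection{Starting points and other models}
In model (a) the starting vertex has to be typical. The giant component contains paths of order $\log n$ vertices of degree two, from which the walk, and hence the averaging process, needs a time of order at least $\log^2n$ \cite{BKW}. Model (b) includes random regular graphs. For these the result of \cite{YZ} is uniform in the starting vertex, whereas we only treat typical vertices. We expect uniformity throughout model (b). Heavy-tailed degrees, and graphs with a positive density of short cycles, also remain open.

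\section{Proof of Theorem \ref{th:det}}\label{sec:main}

In Sections \ref{sec:main}--\ref{sec:tube}, the graph $G$ is $\kappa$-admissible, $n$ is large, and $L:=\log n$. We drop the subscript in \eqref{eq:hG}. Constants $c,C>0$ depend only on $\kappa$, and $C_p$ also on $p$. We use $\ell$ and $\xi$ for functions of the form
\[
\ell(r)=C(1+\log r)^C\ ,\qquad \xi(t)=C\exp(-t^c)\ .
\]
All of these may change from line to line. A \emph{scale} is a number in $\{2,4,8,\dots\}$. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable, and w.h.p.\ for ``with probability tending to one''.

\subsection{The tagged walker and its information content}
Let $\omega$ be the Poisson process of rings on $E\times[0,\infty)$. Let $K_{s,t}$ be the ordered product of the averaging matrices of the rings in $(s,t]$. It is doubly stochastic, has mean $P_{t-s}$, and $\eta^x_t=K_{0,t}(x,\cdot)$.

The \emph{walker} $X$ starts at a uniform vertex $X_0=o$. It \emph{sees} a ring if it stands at an endpoint of the ringing edge, and it then tosses a fair coin to decide whether to cross. Given $\omega$, it is a Markov chain with transition matrices $K_{s,t}$. Unconditionally, it is the stationary random walk. Let $R_{s,t}$ be the number of rings seen in $(s,t]$, and define
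\[
I_{s,t}:=-\log K_{s,t}(X_s,X_t)\ ,\qquad H_t:=\E I_{0,t}\ ,\qquad\sV_t:=\Var(I_{0,t})\ .
\]
The law of $I_{s,t}$ depends only on $t-s$. Note that $h=H_B/B$ and $\sigma^2=\sV_B/B$. We let $\cF_s$ be generated by $X_0$ and the rings, but not the coins, up to time $s$.

A bar denotes the same quantities with $K_{s,t}$ replaced by $P_{t-s}$. \emph{Everything in Sections \ref{sec:main}--\ref{sec:clt} applies to these as well, with the same proofs; one only omits the conditioning on $\omega$.}

Set $p_t(x):=\max_yP_t(x,y)$. This is non-increasing in $t$, since $P_t$ is doubly stochastic.

\begin{lemma}\label{lem:decay}
For $f:V\to[-1,1]$ and $t\ge0$, each of $\E\Var_\pi(fK_{0,t})$, $\E\Var_\pi(K_{0,t}f)$ and $\Var_\pi(P_tf)$ is at most $\xi(t)$. For $t\le L$,
\begin{equation}\label{eq:spread}
\E e^{-I_{0,t}}=\E\sum_y\eta^o_t(y)^2\le\xi(t)\ ,\qquad\pi(p_t)\le\xi(t)\ .
\end{equation}
\end{lemma}

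\begin{proof}
Let $f_t=fK_{0,t}$ and $u(t)=\E\Var_\pi(f_t)$. A ring of $xy$ lowers $\sum_z f_t(z)^2$ by $\frac12(f_t(x)-f_t(y))^2$. Hence (A3) gives $u\le-2\kappa\tau u'+\kappa\exp(-\tau^{1/\kappa})$, and so
\[
u(t)\le e^{-t/(2\kappa\tau)}+\kappa\exp(-\tau^{1/\kappa})\ .
\]
For $t\ge1$, take $\tau=\sqrt t$. The second bound follows because $K_{0,t}$ and its transpose have the same law, and the third by Jensen's inequality. Averaging the second bound over independent uniform signs $f(x)$ gives
\[
\frac1n\sum_{x,y}P_t(x,y)^2\le\frac1n\sum_{x,y}\E K_{0,t}(x,y)^2\le\xi(t)+\frac1n\ .
\]
Since $1/n\le e^{-t}$ for $t\le L$, this proves \eqref{eq:spread}.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $0\le s\le t$ and $r,p\ge1$.
\begin{itemize}
\item[(i)] $I_{0,t}\le I_{0,s}+I_{s,t}$ and $\E\exp(I_{0,s}-I_{0,t})\le1$.
\item[(ii)] $\P(\max_{u\le r}\deg X_u>k)\le Cre^{-ck}$ and $\P(R_{0,1}\ge k)\le Ce^{-c\sqrt k}$.
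\item[(iii)] $\|R_{0,r}\|_p\le C_pr$ and $\|I_{0,t}-I_{0,s}\|_p\le C_p(1+t-s)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (i) follows from $K_{0,t}=K_{0,s}K_{s,t}$. For the second, given $\omega$ and $X_0=x$, the expectation is at most $\sum_{y,z}K_{s,t}(y,z)K_{0,t}(x,z)=1$.

The walker enters $x$ at stationary rate $\deg(x)/(2n)$. So the first probability in (ii) is at most $\frac1n\sum_{\deg x>k}(1+r\deg(x))$, and (A1) applies. As long as the degrees are at most $\sqrt k$, rings are seen at rate at most $\sqrt k$. This gives the second bound and, by stationarity, the first bound in (iii).

Let $J_r$ be the sum of $\log(2\deg X_{u-})$ over the jump times $u\le r$. By (ii) and stationarity, $\|J_r\|_p\le C_pr$. Let $q:=\sum_{k\ge0}2^{-k-1}Q^k$, where $Q$ is the transition matrix of the discrete-time simple random walk. For $t\le r$ we have
\begin{equation}\label{eq:code}
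-\log q(X_0,X_t)\le\log2+J_r\ ,\qquad\E\big[e^{I_{0,t}}q(X_0,X_t)\big]\le1\ .
\end{equation}
Hence $\|I_{0,t}\|_p\le C_p(1+t)$. Together with (i), this proves (iii).
\end{proof}

For a scale $r$, put $\Delta:=C_0\log r$, $k_r:=\lceil C_0\log^2r\rceil$ and $m:=rk_r$. We call the walker \emph{tame} on $[s,s+r]$ if it only visits vertices of degree at most $\Delta$, and sees at most $k_r$ rings in each interval $(s+j,s+j+1]$, $0\le j<r$. A tame walker makes at most $m$ jumps. By (ii), we can fix $C_0\ge10$ so that
\begin{equation}\label{eq:tame}
\P(\text{the walker is not tame on }[s,s+r])\le Cr^{-10}\ .
\end{equation}
Counting the jumps into a vertex $y$ of degree at most $\Delta$ also gives
\begin{equation}\label{eq:hit}
\P(X\text{ visits }y\text{ during }[u,r]\mid X_0=x)\le p_u(x)+\Delta\int_u^rp_t(x)\dd t\ .
\end{equation}

The theorem rests on three propositions, which are proved in Sections \ref{sec:defect}, \ref{sec:clt} and \ref{sec:tube}. The first concerns the \emph{defect}
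\[
D_{s,r}:=I_{0,s}+I_{s,s+r}-I_{0,s+r}\ge0\ .
\]

\begin{proposition}\label{prop:defect}
There is $C_1=C_1(\kappa)$ such that, for all scales $r\le L$, all $s\ge0$ and all $w\ge C_1r\log^3r$,
\[
\E[D_{s,r};\,I_{0,s}\le L-w]\le\ell(r)\ ,\qquad\E[D_{s,r}^2;\,I_{0,s}\le L-w]\le\ell(r)\Big(1+\frac{r^2}{w}\Big)\ .
\]
\end{proposition}

For a scale $r$ and times $s\le t$ with $t-s\in r\mathbb N$, let $S^{(r)}_{s,t}$ be the sum of $I_{s+kr,s+(k+1)r}$ over $0\le k<(t-s)/r$.

\begin{proposition}\label{prop:clt}
We have $c\le h\le C$ and $\sigma\le C$. For every scale $r\le B$,
\begin{gather}
0\le\frac{H_r}r-h\le\frac{\ell(r)}r\ ,\qquad\Big|\sqrt{\frac{\sV_r}{r}}-\sigma\Big|\le\frac{\ell(r)}{\sqrt r}+L^{-0.1}\ ,\label{eq:scales}\\
\Var\big(S^{(r)}_{s,t}\big)\le C(t-s)\ ,\qquad\sup_{u\le r}\E|I_{0,u}-hu|\le C\sqrt r\ .\label{eq:conc}
\end{gather}
If $t\asymp L$ is a multiple of $B$, then for each $\zeta\in\mathbb R$,
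\begin{equation}\label{eq:clt}
\E\exp\big(\mathrm i\zeta(S^{(B)}_{0,t}-ht)/\sqrt t\big)=e^{-\zeta^2\sigma^2/2}+o(1)\ .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:pos}
We have $\sigma\ge c$, $\bar\sigma\ge c$ and $\bar h-h\ge c$.
\end{proposition}

Granted these, it remains to prove \eqref{eq:profile}. Write $\sd_t:=\frac12\sum_y|\eta^o_t(y)-\pi(y)|$, and fix $a\in\mathbb R$.

\subsection{Lower bound}
Let $t_1$ be the largest multiple of $B$ not exceeding $T(a)-L^{0.7}$. Let $r_2$ be the largest scale not exceeding $L^{0.3}$, and let $t_2$ be the first point of $t_1+r_2\mathbb N$ after $T(a)$. Put
\[
\Sigma:=S^{(B)}_{0,t_1}+S^{(r_2)}_{t_1,t_2}\ .
\]
By \eqref{eq:scales} and \eqref{eq:conc}, the second term has mean $h(t_2-t_1)+O(L^{0.41})$ and variance $O(L^{0.7})$. Since $hT(a)=L+a\sigma\sqrt{L/h}$, it follows from \eqref{eq:clt} and $\sigma\ge c$ that
\begin{equation}\label{eq:Sigma}
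\frac{\Sigma-L}{\sigma\sqrt{L/h}}\ \text{ converges in law to a normal variable of mean $a$ and variance $1$.}
\end{equation}
The set $\{y:\eta^o_{t_2}(y)\ge e^{L^{0.4}}/n\}$ has $\pi$-measure at most $e^{-L^{0.4}}$. Its expected mass is $\P(I_{0,t_2}\le L-L^{0.4})$, and $I_{0,t_2}\le\Sigma$ by subadditivity. Therefore
\begin{equation}\label{eq:lb}
\E\,\sd_{T(a)}\ge\E\,\sd_{t_2}\ge\P(\Sigma\le L-L^{0.4})-o(1)=\Phi(-a)-o(1)\ .
\end{equation}

\subsection{Upper bound}
Proposition \ref{prop:defect} reverses subadditivity as long as the information stays below $L-w$.

\begin{lemma}\label{lem:propagate}
Let $r,w$ be as in Proposition \ref{prop:defect}, and let $t=s+Mr$ with $M\le L^2$. There is a random variable $\cD\ge0$ with $\E\cD\le M\ell(r)$ such that, with probability at least $1-1/L$,
\[
I_{0,t}\ge\min\big\{I_{0,s}+S^{(r)}_{s,t}-\cD\ ,\ L-w-3\log L\big\}\ .
\]
\end{lemma}

\begin{proof}
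Let $\cD:=\sum_{k<M}D_{s+kr,r}\one\{I_{0,s+kr}\le L-w\}$. If all the indicators equal one, then $I_{0,t}=I_{0,s}+S^{(r)}_{s,t}-\cD$. Otherwise $I_{0,s+kr}>L-w$ for some $k$. By Lemma \ref{lem:basic}(i), with probability at least $1-ML^{-3}$ we have $I_{0,t}\ge I_{0,s+kr}-3\log L$ for all $k<M$.
\end{proof}

We apply the lemma three times, with decreasing scales.

First take $r=B$ and $w=L^{0.65}$ on $[0,t_1]$. Here $M=O(L^{0.4})$, so w.h.p.\ $\cD\le L^{0.44}$. By \eqref{eq:conc}, w.h.p.\ $S^{(B)}_{0,t_1}\le L-cL^{0.7}$. Hence w.h.p.\ $I_{0,t_1}\ge S^{(B)}_{0,t_1}-L^{0.44}$.

Next take $r=r_2$ and $w=L^{0.4}$ on $[t_1,t_2]$. Again $M=O(L^{0.4})$, and so w.h.p.
\[
I_{0,t_2}\ge\min\{\Sigma,L\}-2L^{0.44}\ .
\]

Finally, fix $\eps\in(0,0.1)$ so small that $\exp(4L^{2\eps})\,\xi(L^{0.4})\to0$, with $\xi$ as in Lemma \ref{lem:decay}. Let $r$ be the largest scale not exceeding $L^\eps$, and let $w=L^{2\eps}$, $M=\lceil L^{0.47}/r\rceil$ and $t_3=t_2+Mr$. By \eqref{eq:scales} and \eqref{eq:conc}, w.h.p.\ $S^{(r)}_{t_2,t_3}-\cD\ge hL^{0.47}/2$. Consequently,
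\[
\P(I_{0,t_3}<L-2w)\le\P(\Sigma<L)+o(1)=\Phi(-a)+o(1)\ .
\]

Split $\eta^o_{t_3}$ according to whether its entries exceed $e^{2w}/n$. The large entries have expected total mass $\P(I_{0,t_3}<L-2w)$. The remaining part equals $e^{2w}f/n$, with $f:V\to[0,1]$ independent of the later rings. By Lemma \ref{lem:decay} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ub}
\E\,\sd_{t_3+L^{0.4}}\le\P(I_{0,t_3}<L-2w)+e^{2w}\xi(L^{0.4})^{1/2}\le\Phi(-a)+o(1)\ .
\end{equation}
Now $t_3+L^{0.4}=T(a)+o(\sqrt L)$, the function $\sd_t$ is monotone, and $\Phi$ is continuous. Since $a$ was arbitrary, \eqref{eq:lb} and \eqref{eq:ub} give
\begin{equation}\label{eq:mean}
\E\,\sd_t\longrightarrow\Phi(-a)\qquad\text{whenever }t=T(a)+o(\sqrt L)\ .
\end{equation}

\subsection{Convergence in probability}
Let $t=T(a)$ and $s=L^{0.1}$. An extra ring of $xy$ at time $u$ changes $\sd_t$ by at most $\frac12|\eta^o_u(x)-\eta^o_u(y)|$. The Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP} and \eqref{eq:spread} yield
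\[
\E\Var(\sd_t\mid\cF_s)\le\frac14\int_s^t\E\sum_{xy\in E}(\eta^o_u(x)-\eta_u^o(y))^2\dd u\le\frac12\,\E\sum_y\eta_s^o(y)^2\le\xi(s)\ .
\]
The second inequality holds because the integrand is $-2\frac{\mathrm d}{\mathrm du}\E\sum_y\eta^o_u(y)^2$. By convexity, $\E[\sd_t\mid\cF_s]\le(K_{0,s}\psi)(o)$, where $\psi(y):=\E[\sd_{t-s}\mid o=y]$. By Lemma \ref{lem:decay}, $(K_{0,s}\psi)(o)-\pi(\psi)$ tends to zero in probability, and $\pi(\psi)\to\Phi(-a)$ by \eqref{eq:mean}.

Thus $(\sd_t-\Phi(-a))_+\to0$ in probability. Since $\sd_t$ is bounded and its mean tends to $\Phi(-a)$, we conclude that $\sd_t\to\Phi(-a)$ in probability. This proves Theorem \ref{th:det}.\qed

\section{Proof of Proposition \ref{prop:defect}}\label{sec:defect}

Write $D=D_{s,r}$. By Bayes' formula, $e^{-D}$ is the conditional probability of the observed value of $X_s$, given $(X_0,\omega,X_{s+r})$. So if a set $\cC\subset V$ is determined by these data and has at most $M$ elements, then
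\begin{equation}\label{eq:bayes}
\E[e^D;\,X_s\in\cC]\le M\ .
\end{equation}
We shall construct small sets of this kind that are likely to contain $X_s$.

\subsection{A greedy orientation}

\begin{lemma}\label{lem:orient}
Let $\theta:E\to[0,\infty)$ have total mass $m\ge1$, and let $w\ge4m$. Call an edge \emph{heavy} if $\theta(e)\ge e^{w/2}/n$. One can orient some of the edges so that every vertex has at most one outgoing edge, and the unoriented heavy edges have total $\theta$-mass at most $4\kappa m/w$.
\end{lemma}

\begin{proof}
The edge sets in which every connected component has at most one cycle are the independent sets of the bicircular matroid \cite{Ox}. Each of them can be oriented with all out-degrees at most one. An edge set whose components have $v_i$ vertices and $e_i$ edges has rank $\sum_i\min\{v_i,e_i\}$.

Examine the heavy edges in decreasing order of $\theta$, and keep an edge if the kept set remains independent. For $b>0$, let $E_b$ be the set of heavy edges with $\theta\ge b$. The kept edges in $E_b$ form a maximal independent subset of $E_b$. Therefore exactly $\sum_i(e_i-v_i)_+$ edges of $E_b$ are rejected, where the sum is over the components of $E_b$.

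We have $|E_b|\le mne^{-w/2}\le ne^{-w/4}$. If $e_i>v_i$, then $v_i\le|E_b|$, and (A2) gives $e_i-v_i\le4\kappa e_i/w$. So at most $4\kappa|E_b|/w$ edges of $E_b$ are rejected. Integrating over $b$ proves the lemma, since $\int_0^\infty|E_b|\dd b\le m$.
\end{proof}

\subsection{Tracing the walker backwards}
Recall $\Delta$, $k_r$ and $m$ from \eqref{eq:tame}. Choose $C_1$ so that the assumption on $w$ implies $w\ge4m$ and $w\ge2m\log\Delta$.

Given $\cF_s$, the process $(X_{s+t})_{t\ge0}$ is a random walk with initial law $\mu:=K_{0,s}(X_0,\cdot)$. Let $\theta(e)$ be the conditional expected number of crossings of $e$ among its first $m$ jumps. Apply Lemma \ref{lem:orient} to $\theta$. Let $\phi(x)$ be the endpoint of the outgoing edge of $x$, with $\phi(x)=x$ if there is none. The map $\phi$ is $\cF_s$-measurable. Let $N$ be the number of those $m$ jumps that cross an unoriented heavy edge. Since $N\le m$,
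\begin{equation}\label{eq:N}
\E N\le4\kappa m/w\le\kappa\ ,\qquad\E N^2\le4\kappa m^2/w\ .
\end{equation}

Suppose that $I_{0,s}\le L-w$, that is, $\mu(X_s)\ge e^w/n$, and that the walker is tame on $[s,s+r]$. Every edge $e$ crossed in this interval then satisfies
\[
\theta(e)\ge\mu(X_s)\Delta^{-m}\ge e^{w/2}/n\ ,
\]
because an independent copy of the jump chain may follow the same path. So the walker crosses unoriented edges at most $N$ times during $[s,s+r]$.

We also need to know that the walker does not follow $\phi$ for long. Let $u=\ell(r)$ be an integer to be chosen. Let $\cG$ be the event that the walker is tame on $[s,s+r]$ and has the following property: whenever $T=s$ or $T$ is a jump time in $(s,s+r]$, it avoids
\[
\{\phi^i(X_T):0\le i\le m\}
\]
during $[T+u,s+r]$. This property is empty if $u>r$. Otherwise we use the strong Markov property at the times $T$, together with \eqref{eq:hit}. By stationarity, the sum of $p_u(X_T)$ over those $T$ with $\deg X_T\le\Delta$ has mean at most $(1+r\Delta)\pi(p_u)$. Hence \eqref{eq:spread} and \eqref{eq:tame} give
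\begin{equation}\label{eq:good}
\P(\cG^c)\le Cr^{-10}+(m+1)(1+r\Delta)^2\xi(u)\le Cr^{-10}
\end{equation}
for a suitable $u=\ell(r)$.

Work now on $\cG':=\cG\cap\{I_{0,s}\le L-w\}$. The crossings of unoriented edges cut the trajectory on $[s,s+r]$ into at most $N+1$ pieces. Consider a piece that starts at $x$ at time $T$ and ends at $z$, and erase its backtracks. A step against the orientation, followed by a step along it, is a backtrack, because out-degrees are at most one. So the reduced path first follows the orientation and then goes against it. In other words, it passes through a vertex
\[
y=\phi^i(x)=\phi^j(z)\ ,\qquad i,j\le m\ .
\]
The walker visits $y$ during this piece, and on $\cG$ it must do so before time $T+u$. By tameness, $x$ is then joined to $y$ by a path of length at most $(u+1)k_r$ whose vertices have degree at most $\Delta$.

Let $\cC_0(z)$ be the set of all $x$ joined by such a path to some $\phi^j(z)$ with $j\le m$. Then
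\[
|\cC_0(z)|\le(m+1)(\Delta+1)^{(u+1)k_r}\ .
\]
Let $\cC_{k+1}(z)$ be the union of $\cC_k(z)$ and of the sets $\cC_0(z')$, where $z'$ ranges over the neighbors of the vertices in $\cC_k(z)$. These sets are $\cF_s$-measurable and contain only vertices of degree at most $\Delta$. Thus $|\cC_k(z)|\le e^{(k+1)\ell(r)}$. We have shown that $X_s\in\cC_N(X_{s+r})$ on $\cG'$.

\begin{proof}[Proof of Proposition \ref{prop:defect}]
With this last function $\ell$, let $Y:=D-(N+1)(\ell(r)+1)$. Summing \eqref{eq:bayes} over the values of $N$, we get
\[
\E[e^Y;\cG']\le\sum_{k\ge0}e^{-(k+1)}\le1\ .
\]
In particular $\E[Y_+^2;\cG']\le2$. With \eqref{eq:N}, this gives both bounds on the event $\cG'$. Finally, $\|D\|_4\le Cr$ by Lemma \ref{lem:basic}(iii), so $\E[D^2;\cG^c]\le C$ by \eqref{eq:good}.
\end{proof}

\section{Proof of Proposition \ref{prop:clt}}\label{sec:clt}

\subsection{Preliminaries}
Suppose that $U$ depends on $X_0$ and on the rings and coins up to time $s$, and that $W$ depends on $X_{s+g}$ and on the rings and coins after time $s+g$. Then
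\begin{equation}\label{eq:cov}
|\Cov(U,W)|\le\xi(g)\|U\|_2\|W\|_4\ .
\end{equation}
Indeed, with $f(x)=\E[W\mid X_{s+g}=x]$, the covariance is $\E[U\,(P_gf-\pi(f))(X_s)]$. The operator $f\mapsto P_gf-\pi(f)$ is a contraction on $L^2(\pi)$. By Lemma \ref{lem:decay}, it has norm at most $\xi(g)$ from $L^\infty(\pi)$ to $L^2(\pi)$. Interpolation gives \eqref{eq:cov}.

Let $r\ge1$, and let $U_0$ depend on $X_0$ and on the rings and coins in $(0,r]$, with $\|U_0\|_4\le Cr$. Let $U_k$ be its time shift by $kr$. We use the Cauchy--Schwarz inequality for adjacent terms and \eqref{eq:cov} for the others. Since $r^2\sum_{i\ge1}\xi(ir)\le C$,
\begin{equation}\label{eq:blocks}
\Var\Big(\sum_{k<M}U_k\Big)\le CM(\Var(U_0)+1)\ .
\end{equation}

For $s\le B$, Lemma \ref{lem:basic}(iii) gives $\P(I_{0,s}>L/2)\le L^{-10}$. So Proposition \ref{prop:defect} with $w=L/2$ shows that, for all scales $r\le B$ and all $s\le B$,
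\begin{equation}\label{eq:smalldefect}
\E D_{s,r}\le\ell(r)\ ,\qquad\|D_{s,r}\|_2\le\ell(r)(1+r/\sqrt L)\ .
\end{equation}

\subsection{Comparison of scales}
We have $I_{0,2r}=I_{0,r}+I_{r,2r}-D_{r,r}$. Hence
\[
0\le\frac{H_r}r-\frac{H_{2r}}{2r}\le\frac{\ell(r)}r\ .
\]
Summing over scales gives the first bound in \eqref{eq:scales}, and $h\le H_2/2\le C$. By \eqref{eq:spread} and Jensen's inequality, $H_r\ge r^c-C$. So $h\ge(r^c-C-\ell(r))/r$, which is a positive constant for a large fixed scale $r$.

To treat the variance, take $g=\min\{r,\ell(r)\}$ in such a way that $g=r$ or $r^2\xi(g)\le1$. We have $\|I_{0,r}-I_{0,r-g}\|_2\le Cg$, and \eqref{eq:cov} applies to $I_{0,r-g}$ and $I_{r,2r}$. Therefore $|\Cov(I_{0,r},I_{r,2r})|\le\ell(r)\sqrt{\sV_r}+C$. It follows that the standard deviation of $I_{0,r}+I_{r,2r}$ is within $\ell(r)$ of $\sqrt{2\sV_r}$. By \eqref{eq:smalldefect},
\[
\Big|\sqrt{\frac{\sV_{2r}}{2r}}-\sqrt{\frac{\sV_r}r}\Big|\le\ell(r)\Big(\frac1{\sqrt r}+\sqrt{\frac rL}\Big)\ .
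\]
Summing over scales gives the second bound in \eqref{eq:scales}. It also shows that $\sV_r\le Cr$ for all scales $r\le B$. In particular $\sigma\le C$, and the first bound in \eqref{eq:conc} follows from \eqref{eq:blocks}.

For the second bound in \eqref{eq:conc}, cut $[0,u]$ into intervals whose lengths are distinct scales, followed by a remainder of length less than $2$. An interval of length $r'$ contributes information that is within $C\sqrt{r'}$ of $hr'$ in $L^2$. There are at most $\log_2r$ defects, each of mean at most $\ell(r)$. The remainder is controlled by Lemma \ref{lem:basic}(iii). Adding up proves the bound.

\subsection{The central limit theorem}
Let $b$ be the largest scale not exceeding $L^{0.1}$. For a scale $r\in[b,B)$, the difference $S^{(r)}_{0,t}-S^{(2r)}_{0,t}$ is a sum of $t/(2r)$ time shifts of $D_{r,r}$. By \eqref{eq:blocks} and \eqref{eq:smalldefect}, the standard deviation of $S^{(b)}_{0,t}-S^{(B)}_{0,t}$ is therefore at most
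\[
\sqrt t\,\ell(L)\big(b^{-1/2}+(B/L)^{1/2}\big)=o(\sqrt t)\ .
\]

Let $g=L^{0.01}$ and $U_k:=I_{kb,(k+1)b-g}-H_{b-g}$ for $0\le k<t/b$. By \eqref{eq:blocks} and Lemma \ref{lem:basic}(iii), $S^{(b)}_{0,t}-\sum_kU_k$ has variance at most $Cg^2t/b=o(t)$. Since $\E S^{(B)}_{0,t}=ht$, it suffices to prove \eqref{eq:clt} with $\sum_kU_k$ in place of $S^{(B)}_{0,t}-ht$.

By \eqref{eq:cov}, the characteristic function of $\sum_kU_k/\sqrt t$ differs by at most $(t/b)\xi(g)=o(1)$ from the one obtained with independent summands. Moreover, $\Var(U_0)=b(\sigma^2+o(1))$ by \eqref{eq:scales}, and
\[
\frac tb\cdot\frac{\E|U_0|^3}{t^{3/2}}\le\frac{Cb^2}{\sqrt t}\longrightarrow0\ .
\]
A Taylor expansion of the characteristic function of $U_0$ completes the proof.\qed

\section{Proof of Proposition \ref{prop:pos}}\label{sec:tube}

In this section $r$ is a large fixed scale, and $n$ is large in terms of $r$. We write $\eps_r$ for a function of the form $C\exp(-(\log r)^c)$, so that $\ell(r)\eps_r\to0$ as $r\to\infty$. Subsets of $E\times[0,r]$ are measured by the product of counting measure and Lebesgue measure.

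\subsection{A tube around the geodesic}

\begin{lemma}\label{lem:tube}
For $x,z\in V$ there are deterministic sets $\cN(x,z)\subset V$ and $\cT(x,z)\subset E\times[0,r]$, with $|\cN(x,z)|\le r^{1.01}$ and $|\cT(x,z)|\le r^{1.7}$, such that
\begin{gather}
\P(X_s\notin\cN(X_0,X_r))\le\eps_r\qquad\text{for all }s\le r\ ,\label{eq:near}\\
\Lambda:=\E\int_0^r\#\{e\ni X_s:(e,s)\notin\cT(X_0,X_r)\}\dd s\le r\eps_r\ .\label{eq:leak}
\end{gather}
\end{lemma}

\begin{proof}
We first check that the ball of radius $m=rk_r$ around $X_0$ is w.h.p.\ a tree. By (A2), a set $A$ of at most $L/(4\kappa)$ vertices spans at most $|A|$ edges. Hence distinct cycles of length at most $2m+1$ are at distance at least $cL$ from each other. As $G$ is connected, there are $O(n/L)$ such cycles. By (A1) and the Cauchy--Schwarz inequality, a set of $o(n)$ vertices has $o(n)$ neighbors. So only $o(n)$ vertices are within distance $m$ of these cycles.

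Let $u=\lceil(\log r)^{1/4}\rceil$ and $k=u^2$. If $x$ and $z$ are within distance $m$, fix a geodesic between them. Let $\cN(x,z)$ be the set of vertices joined to this geodesic by a path of length at most $k$ whose vertices have degree at most $\Delta$. Otherwise let $\cN(x,z)$ be empty. For $r$ large,
\[
|\cN(x,z)|\le(m+1)(\Delta+1)^k\le r^{1.01}\ .
\]

Suppose that the ball is a tree and that the walker is tame on $[0,r]$. Then the walker visits every vertex of the three tree paths between $X_0$, $X_s$ and $X_r$. If $X_s\notin\cN(X_0,X_r)$, the paths from $X_s$ to $X_0$ and from $X_s$ to $X_r$ share their first $k$ edges. So, during $[s,r]$, the walker visits the vertex $y$ at distance $k$ from $X_s$ on the way to $X_0$. This vertex is determined at time $s$, and it has degree at most $\Delta$.

A visit before time $s+u$ requires $R_{s,s+u}\ge k$, which has probability at most $Cue^{-c\sqrt u}$ by Lemma \ref{lem:basic}(ii). A later visit has probability at most $\Delta\,\xi(u)$, by \eqref{eq:hit} and \eqref{eq:spread}. This proves \eqref{eq:near}.

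Next we show that the position of the walker nearly determines the time. Let
\[
\gamma(x,y):=-\log\sup_{t\le r}P_t(x,y)\ ,
\]
so that $\gamma(X_0,X_s)\le\bar I_{0,s}$. By the forward equation, $\sup_{t\le r}P_t(x,y)\le\one_{x=y}+\frac12\sum_{y'\sim y}\int_0^rP_t(x,y')\dd t$. Hence
\[
\E\exp\big(\bar I_{0,s}-\gamma(X_0,X_s)\big)\le\frac1n\sum_{x,y}\sup_{t\le r}P_t(x,y)\le Cr\ .
\]
Together with \eqref{eq:conc} for $\bar I$, this gives $\P(|\gamma(X_0,X_s)-\bar hs|>r^{0.6})\le Cr^{-0.1}$.

Let $\cT(x,z)$ be the set of pairs $(e,s)$ such that $e$ has an endpoint $y\in\cN(x,z)$ with $|\gamma(x,y)-\bar hs|\le r^{0.6}$. Since $\bar h\ge c$, its measure is at most $C\Delta r^{1.61}\le r^{1.7}$. The integrand in \eqref{eq:leak} is at most $\deg X_s$, and it vanishes outside an event of probability $\eps_r$. The Cauchy--Schwarz inequality and (A1) give \eqref{eq:leak}.
\end{proof}

For $A\subset E\times[0,r]$, write $\sM(A):=\omega(A)-|A|$ for the centered number of rings in $A$. We abbreviate $\cT=\cT(X_0,X_r)$ and $I=I_{0,r}$.

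\subsection{The variance is positive}
The difference $H_{s+t}-H_t$ is the conditional mutual information between $X_s$ and $X_{s+t}$, given $(X_0,\omega)$. It is non-increasing in $t$, so $H$ is concave. By \eqref{eq:scales},
\[
rH'_r\ge H_{2r}-H_r\ge hr-\ell(r)\ge cr\ .
\]
Multiplying all clock rates by a constant has the same effect as multiplying the time by it. Differentiating the Poisson likelihood in this constant, we obtain
\begin{equation}\label{eq:score}
cr\le rH_r'=\E\big[(I-H_r)\,\sM(E\times[0,r])\big]\ .
\end{equation}

Let $\cS:=\{(e,s):X_{s-}\in e\}$ be the region seen by the walker. We split $E\times[0,r]$ into $\cS$, $\cT\setminus\cS$ and the rest $A$. The variable $\sM(\cS)=R_{0,r}-\int_0^r\deg X_s\dd s$ is the value of a martingale, and its second moment is at most $Cr$. Given the trajectory and the seen rings, $\omega$ is a Poisson process on the complement of $\cS$. In particular $\E\,\sM(\cT\setminus\cS)^2\le r^{1.7}$. By the Mecke formula \cite[Chapter 4]{LP},
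\[
\E[(I-H_r)\sM(A)]=\E\int_A(I^{e,s}-I)\ ,
\]
where $I^{e,s}$ is computed with an extra ring at $(e,s)$ and the same trajectory.

Let $Q_{e,s}:=\P(X_s\in e\mid X_0,X_r,\omega)$. An extra ring at $(e,s)$ halves the weight of the existing paths that are in $e$ at time $s$, and leaves the weight of the other existing paths unchanged. Thus
\[
I^{e,s}-I\le-\log(1-Q_{e,s}/2)\le Q_{e,s}\ .
\]
Since $\cT$ is determined by $(X_0,X_r)$, we have $\E\int_{\cT^c}Q_{e,s}=\Lambda$. So \eqref{eq:score} yields
\[
cr\le C\sqrt{\sV_r}\,r^{0.85}+r\eps_r\ .
\]
For $r$ large this gives $\sqrt{\sV_r/r}\ge cr^{-0.35}$. By \eqref{eq:scales},
\[
\sigma\ge cr^{-0.35}-\ell(r)r^{-0.5}-L^{-0.1}\ .
\]
Fixing $r$ large enough, we conclude that $\sigma\ge c$.

The identity in \eqref{eq:score} also holds for $\bar I$ and $\bar H$, because $\sum_zP'_r(x,z)=0$. In that case only $\cS$ contributes, and the same argument gives $\bar\sigma\ge c$.

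\subsection{The averaging process is slower than the walk}
Given $X_0=x$ and $X_r=z$, the law $\nu_{x,z}$ of $\omega$ has density $K_{0,r}(x,z)/P_r(x,z)$ with respect to the Poisson law. Therefore $\bar H_r-H_r$ is the mean relative entropy of $\nu_{X_0,X_r}$ with respect to the Poisson law. We bound it from below by finding a region where $\nu_{x,z}$ has too few rings.

By the Mecke formula, the intensity of $\nu_{x,z}$ at $(e,s)$, with $e=vv'$, is $1-\beta_{e,s}(x,z)$, where
\[
\beta_{e,s}(x,z):=\frac{(P_s(x,v)-P_s(x,v'))\,(P_{r-s}(v,z)-P_{r-s}(v',z))}{2P_r(x,z)}\ .
\]
Write $\beta^+_{e,s}$ for the positive part of $\beta_{e,s}(X_0,X_r)$. Expanding the numerator shows that $\beta^+_{e,s}\le\P(X_s\in e\mid X_0,X_r)$. Hence $\E\int_{\cT^c}\beta^+\le\Lambda$.

Let $\delta_s(e):=\|P_s(v,\cdot)-P_s(v',\cdot)\|_{\rm TV}$, which is non-increasing in $s$. The function $P_s(v,\cdot)-P_s(v',\cdot)$ has positive and negative parts of mass $\delta_s(e)$, and $P_s$ is symmetric. So
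\begin{equation}\label{eq:beta}
\E\beta^+_{e,s}=\frac1n\,\delta_s(e)\,\delta_{r-s}(e)\ .
\end{equation}

To bound $\delta$ from below, use \eqref{eq:spread} to choose $u=\ell(r)$ with $r^{1.01}\pi(p_u)\le1/4$. Given $X_0$, sample $Z$ from $P_{r-u}(X_0,\cdot)$, independently of $X_u$. Then $\P(X_u\in\cN(X_0,Z))\le1/4$, whereas $\P(X_u\in\cN(X_0,X_r))\ge3/4$ by \eqref{eq:near}. Comparing the laws of $(X_0,X_u,Z)$ and $(X_0,X_u,X_r)$, we get
\[
\frac12\le\E\,\|P_{r-u}(X_u,\cdot)-P_{r-u}(X_0,\cdot)\|_{\rm TV}\le\frac un\sum_{e\in E}\delta_{r-u}(e)\ .
\]
The last step is the triangle inequality along the jumps; each edge is crossed at stationary rate $1/n$. Since $|E|\le Cn$, it follows that $\frac1n\sum_e\delta_{r-u}(e)^2\ge c/u^2$. Integrating \eqref{eq:beta} over $s\in[u,r-u]$ and using \eqref{eq:leak}, we find that for $r$ large
\[
\E\int_\cT\beta^+\ge\frac{c(r-2u)}{u^2}-r\eps_r\ge\frac r{\ell(r)}\ .
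\]

Let $A:=\{(e,s)\in\cT(x,z):\beta_{e,s}(x,z)>0\}$ and $\zeta>0$. Under $\nu_{x,z}$, the variable $-\zeta\sM(A)$ has mean $\zeta\int_A\beta$. Under the Poisson law, the logarithm of its exponential moment is $|A|(e^{-\zeta}-1+\zeta)\le\zeta^2r^{1.7}/2$. The variational formula for relative entropy now gives
\[
\bar H_r-H_r\ge\sup_{\zeta>0}\Big(\frac{\zeta r}{\ell(r)}-\frac{\zeta^2r^{1.7}}2\Big)=\frac{r^{0.3}}{2\ell(r)^2}\ .
\]
By \eqref{eq:scales}, $r(\bar h-h)\ge\bar H_r-H_r-\ell(r)$. The right-hand side is at least one for a large fixed $r$. Hence $\bar h-h\ge c$.\qed

\section{Proof of Theorem \ref{th:random}}\label{sec:random}

Here $n$ is the parameter of the model, $L=\log n$, and constants may depend on the model. In case (a), w.h.p.\ the maximum degree is at most $L$, and $G_n$ has $\vartheta n+O(n^{2/3})$ vertices, where $\vartheta>0$ is the survival probability of the Poisson tree \cite[Chapter 4]{vdH}. In case (b) the maximum degree is $O(L)$. In that case $G_n$ is the configuration model conditioned to be simple, an event whose probability is bounded below because $\sum_id_i^2=O(n)$ \cite{Ja}.

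\subsection{Admissibility}

\begin{lemma}\label{lem:adm}
For every $\eps>0$ there is $\kappa$ such that, for $n$ large, $G_n$ is $\kappa$-admissible with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Condition (A1) is assumed in case (b), and follows from Markov's inequality in case (a).

For (A2), let $1\le j\le k\le n/2$ and $q=k+j$. We claim that the expected number of sets of $k$ vertices spanning at least $q$ edges is at most $C^k(Ck/n)^j$. In $G(n,\lambda/n)$, this number is at most $(en/k)^k(e\lambda k/2n)^q$.

In the configuration model, $2q$ half-edges can be chosen in a set $A$ in at most $\delta^{-2q}\prod_{x\in A}e^{\delta d_x}$ ways. The sum of the product over all $A$ of size $k$ is at most $(en/\delta k)^k$. The chosen half-edges can be paired in at most $(4k)^q$ ways, and each pairing occurs with probability at most $n^{-q}$. This proves the claim.

Take $j=\lfloor\kappa_0k/\log(en/k)\rfloor+1$. If $k\le\delta_0n$, with $\delta_0$ small in terms of $\kappa_0$, then $j\le k$ and $Ck/n\le(k/en)^{1/2}$. The above bound is then at most $C^ke^{-\kappa_0k/2}$, whose sum over $k$ is arbitrarily small for $\kappa_0$ large. Sets with more than $\delta_0n$ vertices are covered by increasing $\kappa$, since w.h.p.\ $|E|\le Cn$. Replacing $n$ by the number of vertices of $G_n$ only weakens (A2).

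For (A3) we use two results of Benjamini, Kozma and Wormald \cite[Theorem 4.2 and Lemma 5.3]{BKW}. They show that, for some $\alpha>0$, w.h.p.\ $G_n$ is connected and contains a subgraph $\Gamma$ with the following properties:
\begin{itemize}
\item the Cheeger constant of $\Gamma$ is at least $\alpha$;
\item for each $k$, at most $Cne^{-\alpha k}$ of the components $F_i$ of $G_n\setminus\Gamma$ meet $k$ or more edges;
\item each vertex of $\Gamma$ is adjacent to at most $1/\alpha$ of the $F_i$.
\end{itemize}
In case (b) one can take $\Gamma=G_n$.

Let $f:V\to[-1,1]$ and $\mathcal Q:=\sum_{xy\in E}(f(x)-f(y))^2$. By Cheeger's inequality, $\sum_{x\in\Gamma}(f(x)-b)^2\le C\mathcal Q$ for some $b\in[-1,1]$. Choose a neighbor $v_i\in\Gamma$ of each $F_i$, and let $\mathcal Q_i$ be the part of $\mathcal Q$ coming from the edges that meet $F_i$. If $|F_i|\le k$, summing along paths to $v_i$ gives
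\[
\sum_{x\in F_i}(f(x)-b)^2\le2k^2\mathcal Q_i+2k(f(v_i)-b)^2\ .
\]
The components with $|F_i|>k$ contain at most $Cne^{-ck}$ vertices in total. Therefore $\Var_\pi(f)\le Ck^2\mathcal Q/n+Ce^{-ck}$. Taking $k=\sqrt\tau$ proves (A3).
\end{proof}

\subsection{From the graph to the tree}
Let $\rho=\lceil L^{0.7}\rceil$. We first record a standard consequence of breadth-first exploration. Given any $L$ deterministic functions $\psi$ of the rooted ball of radius $\rho$, with values in $[0,1]$, w.h.p.\ all of them satisfy
\begin{equation}\label{eq:local}
|\pi(\psi)-\E\psi(\T)|\le L^{-10}\ .
\end{equation}
Indeed, these balls have $n^{o(1)}$ vertices. In $G(n,\lambda/n)$ and in the configuration model, the balls around two uniform vertices can therefore be coupled with two independent Galton--Watson trees, up to an error $n^{-c}$. By Chebyshev's inequality, the average of $\psi$ over all vertices is then within $n^{-c}$ of its value on the unconditioned tree, with probability $1-O(n^{-c})$. This proves \eqref{eq:local} in case (b).

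In case (a), apply this to the indicator that the ball reaches distance $\rho$, and to its product with $\psi$. W.h.p.\ the indicator equals one on all of $G_n$. Its mean on the unconditioned tree is $\vartheta+O(e^{-c\rho})$. In view of the size of $G_n$, it equals one on only $O(ne^{-c\rho})$ other vertices, and \eqref{eq:local} follows.

In particular $G_n$ converges locally to $\T$. By Lemma \ref{lem:adm} and Fatou's lemma, the moment bounds for $R_{0,r}$ and $J_r$ in Lemma \ref{lem:basic} and its proof pass to $\T$. So the walker on $\T$ does not explode, and $\eta_r$ is well defined as its law given the tree and the clocks. By \eqref{eq:code}, the bound $\|I_{0,r}\|_p\le C_pr$ holds on $\T$ too.

Let $r\le L^{0.6}$ be a scale, and write $I=I_{0,r}$ and $R=R_{0,r}$. On $\T$, or on $G_n$ when it is $\kappa$-admissible, define
\[
K^\rho(x,z):=\P(X_r=z,\,R<\rho\mid X_0=x,\omega)\ ,\qquad I^\rho:=-\log K^\rho(X_0,X_r)\ .
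\]
We have $I^\rho\ge I$ and $\E[e^{I^\rho-I};R<\rho]\le1$. Hence $\E[I^\rho-I;R<\rho]\le\P(R\ge\rho)$. The moment bounds show that $\P(R\ge\rho)+\P(I\ge\rho)\le L^{-100}$ for $n$ large. Consequently, the variable
\[
\hat I:=\min\{I^\rho,\rho\}\,\one\{R<\rho\}
\]
satisfies $|\E I^j-\E\hat I^j|\le L^{-10}$ for $j=1,2$. Given the graph and $X_0$, the mean of $(\hat I/\rho)^j$ is a function of the ball of radius $\rho$ around $X_0$. Thus \eqref{eq:local} and Lemma \ref{lem:adm} show that, w.h.p.,
\begin{equation}\label{eq:transfer}
|H^{G_n}_r-H_r^\T|+|\sV_r^{G_n}-\sV_r^\T|\le1/L\qquad\text{for all scales }r\le L^{0.6}\ .
\end{equation}
The same argument applies to $\bar H_r$ and $\bar\sV_r$.

\begin{proof}[Proof of Theorem \ref{th:random}]
Fix $\kappa$ such that $G_n$ is $\kappa$-admissible with probability at least $1/2$. Apply \eqref{eq:scales} at two fixed scales, and let $n\to\infty$ using \eqref{eq:transfer}. This shows that the limits in \eqref{eq:constants} exist, and that $|H^\T_r/r-h|\le\ell(r)/r$. Using \eqref{eq:transfer} at $r=B$, we get, w.h.p.,
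\[
h_{G_n}=h+O(\ell(L)L^{-0.6})=h+o(L^{-1/2})\ ,\qquad\sigma_{G_n}=\sigma+o(1)\ .
\]
The same holds for the constants of the random walk. The bounds in Theorem \ref{th:det} pass to the limit, so $0<h<\bar h<\infty$ and $0<\sigma<\infty$.

Finally, the logarithm of the number of vertices of $G_n$ is w.h.p.\ $L+O(1)$. So the times $T(a)$ in Theorems \ref{th:random} and \ref{th:det} differ by $o(\sqrt L)$. By monotonicity in time and continuity of $\Phi$, this does not affect the limit. Theorem \ref{th:det} and Lemma \ref{lem:adm}, with $\eps$ arbitrary, now give \eqref{eq:profile} and the statement about the random walk.
\end{proof}

\end{document}
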